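\documentclass[12pt]{article}
\usepackage{a4,amsthm,amsmath,amssymb}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\N}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}\ }
\newcommand{\bx}{\hspace*{\fill}$\square$}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Int}{int}

\begin{document}
\noindent
{\Large\bf The sharp smoothness threshold for the set of\\[2pt]
complex points of a 2-sphere}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Let $G\subset\mathbb C^2$ be a bounded strictly pseudoconvex domain with
$C^\infty$-smooth boundary, and let $S$ be a $C^1$-smooth 2-sphere embedded in
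$\partial G$. We write $\E$ for the compact set of \emph{complex points} of $S$,
that is, of points where the tangent plane of $S$ is a complex line. These are
the points where $S$ is tangent to the contact structure
$T^{\mathbb C}(\partial G)$, and they govern the filling of $S$ by holomorphic
discs (see [Bi], [BK], [E1]). The set $\E$ is always nowhere dense in $S$.
Shcherbina [Sh] proved that it lies on a nonclosed $C^1$-smooth curve if $S$ is
of class $C^2$. He also constructed a sphere of class
$C^{2-}=\bigcap_{\alpha<1}C^{1,\alpha}$ for which $\E$ contains a Jordan curve of
positive area.

The size of $\E$ has also been studied for general distributions of planes.
Alberti's theorem [A] gives $C^1$ surfaces with tangency sets of positive area.
Balogh [Ba] showed that the area can be positive in the class $C^{2-}$ and is
zero in the class $C^{1,1}$. Alberti, Massaccesi and Merlo [AMM1], [AMM2]
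extended such results to arbitrary non-involutive distributions and found the
sharp relation between the fractional Sobolev regularities of a surface and of
its tangency set. These works do not locate the point between $C^{1,1}$ and
$C^{2-}$ at which positive area appears, nor the point between $C^2$ and $C^{2-}$
at which Jordan curves appear. We show that the two points coincide and determine
them exactly.

A \emph{modulus} is a continuous concave function
$\omega:[0,\infty)\to[0,\infty)$ vanishing only at $0$. A surface is of class
$C^{1,\omega}$ if it is locally the graph of a function whose first derivatives
have modulus of continuity at most $C\omega$. We consider two conditions:
\[
 {\rm(A)}\quad\int_0^1\frac{dt}{\sqrt{t\,\omega(t)}}=\infty,
 \qquad\qquad
 {\rm(B)}\quad\int_0^1\frac{\omega(t)}{t}\,dt<\infty .
\]
A \emph{dendrite} is a locally connected continuum containing no Jordan curve.
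The \emph{order} of a point of a dendrite is the number of components of its
complement.

\begin{theorem}
Let $G$ be as above and let $\omega$ be a modulus.

\smallskip
{\rm 1)} Suppose that {\rm(A)} holds, and let $S\subset\partial G$ be a sphere of
class $C^{1,\omega}$. Then $\E$ has zero area and $S\setminus\E$ is connected; in
particular, $\E$ contains no Jordan curve. If {\rm(B)} also holds, then each
component of $\E$ is a point or a dendrite, and for each $\eps>0$ only finitely
many components have diameter greater than $\eps$. If $S$ is of class $C^{1,1}$,
then the orders of the points of these dendrites are bounded.

\smallskip
{\rm 2)} Suppose that {\rm(A)} fails. Then there is a sphere $S\subset\partial G$
of class $C^{1,\omega}$ for which $\E$ contains both a Jordan curve of positive
area and a set homeomorphic to the Sierpi\'nski carpet.

\smallskip
{\rm 3)} In each of the following cases there is a sphere $S\subset\partial G$ of
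class $C^{1,\omega}$ for which $\E$ contains a set homeomorphic to $K$:
\begin{itemize}
\item[\rm(a)] $K$ is a dendrite whose points have bounded orders;
\item[\rm(b)] $K$ is any dendrite, and $\omega(t)/t\to\infty$ as $t\to0$;
\item[\rm(c)] $K$ is a nowhere dense compact plane set with connected complement,
and {\rm(B)} fails.
\end{itemize}
\end{theorem}

For $\omega(t)=t\log^\beta(1/t)$ near $0$, Jordan curves and sets of positive
area therefore occur if and only if $\beta>2$. Part 3(a) shows that the
$C^2$ theorem of [Sh] does not extend to $C^{1,1}$.

Every nowhere dense compact plane set embeds in the carpet [Si]. Hence the
theorem determines, for every modulus, exactly which nondegenerate continua embed
in $\E$ for some sphere of class $C^{1,\omega}$:
\begin{center}\small
\begin{tabular}{l|l}
modulus & continua\\ \hline
$\omega(t)/t$ bounded (the class $C^{1,1}$) & dendrites with bounded orders\\
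$\omega(t)/t\to\infty$, (A) and (B) hold & all dendrites\\
(A) holds, (B) fails & nowhere dense nonseparating plane continua\\
(A) fails & all nowhere dense plane continua
\end{tabular}
\end{center}
The third line occurs only for irregular moduli, for instance when $\omega(t)$
and $\omega(t)/t$ are in turn almost constant over very long ranges of scales.

\medskip\noindent{\bf Notation.} In the plane we use the norm
$|(x,y)|=\max(|x|,|y|)$, and $B(p,s)$ is the closed square $\{q:|q-p|\le s\}$.
The letter $C$ denotes constants that may change from line to line. Put
\[
 \sigma(t)=\sqrt{t\,\omega(t)},\qquad r=\sigma^{-1},\qquad
 \psi(s)=\frac{r(s)}{s^2}=\frac1{\omega(r(s))}.
\]
The function $\sigma$ is concave and strictly increasing, $r$ is convex, and
$\psi$ is nonincreasing. In particular, $r(cs)\le c\,r(s)$ for $c\le1$,
$\sigma(ct)\le c\,\sigma(t)$ for $c\ge1$, and $t\le C\sigma(t)$ on bounded
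intervals. Fubini's theorem gives
$\int_0^s\psi=\int_0^{r(s)}(1/\sigma(t)-1/s)\,dt$, so (A) is equivalent to
$\int_0^1\psi=\infty$.

\section{Proof of the first part of the theorem}

Throughout this section (A) is assumed. It is weaker than Osgood's condition
$\int_0^1dt/\omega=\infty$, so we do not use the flow of the characteristic
vector field of $S$. Instead we enclose $\E$ in polygons along which the contact
form has a very small integral. The polygons come from the max-flow min-cut
theorem. The counting along chains of Whitney squares is similar in spirit to
that of Jones and Smirnov [JS].

\step{1. Enclosing a compact set.}

\begin{lemma}\label{cut}
Let $E\subset\R^2$ be a nonempty compact set, let $d=\dist(\cdot,E)$, and let
$\eps>0$. There is a compact set $P$, bounded by finitely many disjoint Jordan
polygons, such that
\[
 E\subset\Int P,\qquad P\subset\{d<\eps\},\qquad
 \int_{\partial P}\omega(d)\,ds<\eps .
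\]
\end{lemma}

\begin{proof}
Choose $L\ge\eps$ with $\{d\le\eps\}\subset\Int B(0,L)$, and let
$\delta=2^{-n}L$ be small. Denote the side of a square $Q$ by $\ell(Q)$. Starting
with $B(0,L)$, divide a square $Q$ into four equal closed squares as long as
$\ell(Q)>\delta$ and $\dist(Q,E)<\ell(Q)$. Call the resulting squares
\emph{tiles}. On each tile $d\le4\ell(Q)$, and the tiles meeting $E$ have side
$\delta$. If tiles $Q,Q'$ intersect, then $\ell(Q')\le4\ell(Q)$, because either
$\ell(Q')=\delta$ or $\ell(Q')\le\dist(Q',E)$.

A \emph{chain} is a sequence $\gamma=(Q_1,\dots,Q_k)$ of distinct tiles in which
consecutive tiles intersect, $Q_1$ meets $E$, and $Q_k$ meets $\{d\ge\eps\}$.
By the max-flow min-cut theorem with capacities at the vertices [FF], there are
weights $m_\gamma\ge0$ and a family $\mathcal C$ of tiles, containing a tile of
every chain, such that
\begin{equation}\label{flow}
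 \sum_{\gamma\ni Q}m_\gamma\le\sigma(\ell(Q))^2\ \text{ for all }Q,\qquad
 \sum_{Q\in\mathcal C}\sigma(\ell(Q))^2=\sum_\gamma m_\gamma=:\Phi .
\end{equation}
We shall prove that $\Phi\to0$ as $\delta\to0$.

For a chain $\gamma$ put $s_\gamma(Q_j)=s_j=\ell(Q_1)+\dots+\ell(Q_j)$. Then
$s_1=\delta$, $s_k\ge\eps$, $s_j\le5s_{j-1}$, and
$\diam(Q_1\cup\dots\cup Q_j)\le s_j$. Let $\mu$ be the measure obtained by
placing each weight $m_\gamma$ at the centre of the first tile of $\gamma$. Set
\[
 M(T)=\sup_{p\in\R^2,\ s\ge T}\frac{\mu(B(p,s))}{s^2},\qquad
 M_+(T)=\max(M(T),1).
\]
We claim that
\begin{equation}\label{improve}
 M(T')\int_T^{T'}\psi\le3600\sqrt{M_+(T)}\qquad(\delta\le T<T'\le\eps).
\end{equation}

Write $M=M_+(T)$, fix a tile $Q$, and put $s_*=\sigma(\ell(Q))/\sqrt M$. The
chains through $Q$ with $T\le s_\gamma(Q)\le s$ start within distance $s$ of the
centre of $Q$, so their total weight is at most $Ms^2$. We use this for the
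ranges $2^{-i-1}s_*<s_\gamma(Q)\le2^{-i}s_*$, $i\ge0$, and we use \eqref{flow}
for the range $s_\gamma(Q)>s_*$. By the convexity of $r$,
\begin{align}
 \sum_{\gamma\ni Q,\ s_\gamma(Q)\ge T}m_\gamma\,\psi(s_\gamma(Q))
 &\le Mr(s_*)+4M\sum_{i\ge0}r(2^{-i-1}s_*)\notag\\
 &\le5Mr(s_*)\le5\sqrt M\,\ell(Q).\label{tile}
\end{align}
On the other hand, along any chain
\[
 \int_{s_{j-1}}^{s_j}\psi\le\ell(Q_j)\psi(s_j/5)\le5\,\ell(Q_j)\psi(s_j).
\]
The intervals $[s_{j-1},s_j]$ cover $[T,T']$, and hence
\[
 \int_T^{T'}\psi\le5\sum_{j:\ T<s_j<5T'}\ell(Q_j)\psi(s_j).
\]
If the chain starts in $B(p,s)$ with $s\ge T'$, the tiles in this sum lie in
$B(p,6s)$. Multiplying by $m_\gamma$, summing over these chains and applying
\eqref{tile}, we get
\[
 \mu(B(p,s))\int_T^{T'}\psi\le25\sqrt M\sum_{Q\subset B(p,6s)}\ell(Q)^2
 \le3600\sqrt M\,s^2 .
\]
This proves \eqref{improve}.

By (A), $\Lambda=\int_\delta^\eps\psi$ tends to infinity as $\delta\to0$. Assume
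$\Lambda\ge7200$ and define $T_i$, $i\ge0$, by
$\int_\delta^{T_i}\psi=2^{-i}\Lambda$. Then \eqref{improve} gives
\[
 M(T_i)\le\frac{7200}{\Lambda}\,2^i\sqrt{M_+(T_{i+1})},\qquad\text{hence}\qquad
 M_+(T_i)\le2^i\sqrt{M_+(T_{i+1})}.
\]
The numbers $M_+(T_i)$ are bounded by $M_+(\delta)<\infty$. Iteration therefore
yields $\log_2M_+(T_1)\le\sum_{i\ge1}i\,2^{1-i}=4$, and so
$M(\eps)=M(T_0)\le28800/\Lambda$. Thus $\Phi\le L^2M(\eps)\to0$.

Take $\delta$ so small that $\Phi<\min(\sigma(\eps/4)^2,\eps/16)$. Then no tile
meeting $\{d\ge\eps\}$ belongs to $\mathcal C$. Let $P$ be the union of the tiles
that can be reached from a tile meeting $E$ by a sequence of successively
intersecting tiles none of which, except possibly the last, is in $\mathcal C$.
Then $E\subset\Int P$, and $P\subset\{d<\eps\}$ because every chain contains a
tile of $\mathcal C$. Also
$\partial P\subset\bigcup_{Q\in\mathcal C}\partial Q$, whence
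\[
 \int_{\partial P}\omega(d)\,ds\le
 \sum_{Q\in\mathcal C}4\ell(Q)\,\omega(4\ell(Q))\le16\Phi<\eps .
\]
Replacing $P$ by a sufficiently small closed neighbourhood in our norm makes its
boundary a disjoint union of Jordan polygons.
\end{proof}

\step{2. The area of $\E$.}
Let $\alpha$ be a smooth contact form on $\partial G$ with kernel
$T^{\mathbb C}(\partial G)$, and let $\iota:S^2=\R^2\cup\{\infty\}\to S$ be a
$C^1$ diffeomorphism. On $\R^2$ put
\[
 \theta=\iota^*\alpha,\qquad \iota^*d\alpha=\varrho\,dx\wedge dy .
\]
These forms are continuous. Approximating $\iota$ by smooth maps, we see that
Stokes' formula $\int_{\partial W}\theta=\int_W\varrho$ holds for bounded regions
$W$ with piecewise smooth boundary. At complex points $\theta=0$ and
$\varrho\ne0$; this shows that $\E$ has no interior. We may thus assume that
$\iota(\infty)\notin\E$, and of course that $\E\ne\emptyset$. Put
$E=\iota^{-1}(\E)$ and $d=\dist(\cdot,E)$. Since $S$ is of class $C^{1,\omega}$,
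there is a neighbourhood $\N=\{d\le\eta\}$ of $E$ on which
\begin{equation}\label{theta}
 |\theta|\le C\omega(d),\qquad|\varrho|\ge c>0 .
\end{equation}
Let $P$ be given by Lemma \ref{cut} with $\eps<\eta$. On each component of $P$
the sign of $\varrho$ is constant, so
\[
 c\Area(E)\le\int_P|\varrho|\le\int_{\partial P}|\theta|\le C\eps .
\]
Hence $\E$ has zero area.

\step{3. The set $\E$ does not separate $S$.}
As in [Sh], the obstruction is a closed complex tangential (Legendrian) curve.
We use it in the following form. The contact structure of $\partial G$ is tight
[Gr], [E1], and in a tight contact 3-manifold a Legendrian knot bounding an
embedded disc has Thurston--Bennequin invariant at most $-1$ (see [E2] and
[Ge, Sections 4.6 and 6.5]).

Let $\phi_t$ be the Reeb flow of $\alpha$. The Reeb field spans the kernel of
$d\alpha$, so it is transverse to $S$ along $\iota(\N)$. Consequently there is
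$\tau>0$ such that every map $\jmath:S^2\to\partial G$ sufficiently $C^1$-close
to $\iota$ is an embedding, is transverse to the Reeb field along $\N$, and
satisfies
\begin{equation}\label{box}
 \phi_t(\jmath(\N))\cap\jmath(S^2)=\emptyset\qquad(0<|t|\le\tau).
\end{equation}
Indeed, otherwise a limit of short chords would make the Reeb field tangent to
$S$ at a point of $\iota(\N)$. For such $\jmath$, the map
$(p,t)\mapsto\phi_t(\jmath(p))$ embeds $\N\times[0,\tau]$ and pulls $\alpha$ back
to $dt+\jmath^*\alpha$.

Suppose that $S^2\setminus E$ is disconnected. Let $U$ be one of its components
and let $v$ be a boundary point of $\overline U$; then $v\in E$. Choose a round
disc $\Delta_0\subset\Int\N$ centred at $v$, so small that $\int|\theta|<\tau/4$
over every curve in $\Delta_0$ of length at most $10\diam\Delta_0$. Since $E$ is
nowhere dense, the interior of $\Delta_0$ contains closed round discs
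$\Delta_1,\Delta_2$ lying in different components of $S^2\setminus E$.

Apply Lemma \ref{cut} with a small $\eps$. Then $\partial P$ separates $\Delta_1$
from $\Delta_2$, and so does one of its polygons. Rounding its corners, we obtain
a smooth Jordan curve $\gamma\subset\Int\N$ with
\[
 \int_\gamma|\theta|<\min\Big(\frac\tau4,\ \int_{\Delta_1}|\varrho|,\
 \int_{\Delta_2}|\varrho|\Big).
\]
Let $\Delta$ be the bounded disc with boundary $\gamma$, numbered so that
$\Delta_1\subset\Delta$. After a small perturbation we may assume that $\gamma$
is transverse to the segment $I$ joining the centres of $\Delta_1$ and
$\Delta_2$, and that $a=\int_\gamma\theta=\int_\Delta\varrho$ is not zero.

If $a$ has the same sign as $\varrho$ has on $\Delta_0$, we remove from $\Delta$
a disc concentric with $\Delta_1$, together with a thin corridor running from it
along $I$ to the first point of $\gamma$. If the signs are opposite, we add to
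$\Delta$ a disc concentric with $\Delta_2$, together with the analogous corridor.
Let the radius of this disc grow from a very small value to the radius of
$\Delta_1$, respectively $\Delta_2$, and round the corners. We get a continuous
family of smooth Jordan curves $\gamma_u\subset\Int\N$, $0\le u\le1$, such that
\[
 \int_{\gamma_u}|\theta|<\frac\tau2\ \text{ for all }u,\qquad
 \int_{\gamma_0}\theta\cdot\int_{\gamma_1}\theta<0 .
\]
These inequalities persist when $\theta$ is replaced by
$\theta'=\jmath^*\alpha$, where $\jmath$ is a $C^\infty$ embedding sufficiently
$C^1$-close to $\iota$. Hence $\int_{\gamma_u}\theta'=0$ for some $u$, and on
this curve there is a smooth function $h$ with $dh=-\theta'$ and $0<h<\tau/2$.

The knot $\mathcal K=\{\phi_{h(p)}(\jmath(p)):p\in\gamma_u\}$ is Legendrian. By
\eqref{box}, the cylinder $\{\phi_t(\jmath(p)):p\in\gamma_u,\ 0\le t\le h(p)\}$
and one of the discs bounded by $\jmath(\gamma_u)$ in $\jmath(S^2)$ together form
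an embedded disc with boundary $\mathcal K$. This disc, whose corner can be
smoothed, is disjoint from $\phi_t(\mathcal K)$ for small $t>0$. The Reeb field
is transverse to the contact planes, so the Thurston--Bennequin invariant of
$\mathcal K$ is $0$. This is a contradiction. Thus $S\setminus\E$ is connected.
Since $\E$ is nowhere dense, it contains no Jordan curve.

\step{4. The components of $\E$.}
Assume now that (B) holds as well. Let $u(p)$ be either $|x-x_0|$ or $|p-v|$, and
let $\kappa>0$. In the second case suppose that $E$ meets all the curves
$\{u=t\}$, $0<t<\kappa$. Let $W\subset(\N\setminus E)\cap\{u<\kappa\}$ be an open
set on which $\varrho$ has one sign, with
$\partial W\subset E\cup\{u=\kappa\}$ and $\inf_Wu=0$.

The function $V(t)=\Area(W\cap\{u<t\})$ is positive for $t>0$ and absolutely
continuous, and for almost all $t$ its derivative is the length of
$W\cap\{u=t\}$. Each component of this slice is an arc with endpoints in $E$, so
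$d\le V'(t)$ on the slice. Apply Stokes' formula to $(W\cap\{u<t\})\setminus P$,
with $P$ from Lemma \ref{cut}, and let $\eps\to0$. By \eqref{theta} we obtain
\[
 V(t)\le C_1V'(t)\,\omega(V'(t)),\qquad\text{that is,}\qquad
 V'\ge r\big(\sqrt{V/C_1}\big),
\]
where $C_1$ does not depend on $W$ or $\kappa$. We integrate this inequality,
substitute $V=C_1s\,\omega(s)$, and use $(s\omega)'\le2\omega$. The result is
\begin{equation}\label{channel}
 \kappa\le2C_1\int_0^{s_W}\frac{\omega(s)}s\,ds,\qquad\text{where }\
 C_1s_W\,\omega(s_W)=\Area(W).
\end{equation}

We use the following criterion [LLY, Theorem 3]. Suppose that, for every closed
strip bounded by two parallel lines, only finitely many components of the strip
minus $E$ meet both lines. Then the components of $E$ are locally connected, and
only finitely many of them have diameter greater than any given positive number.

Suppose that some strip has infinitely many such components. After a rotation the
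strip is $\{|x-x_0|\le\kappa\}$. The interiors $W$ of these components are
connected, and some have arbitrarily small area, because all but two lie in a
fixed bounded set. For $p\in W$ we have $\Area(W)\ge\min(d(p),\kappa)^2$. So if
the area is small, then $W\subset\N$ and $\varrho$ has one sign on $W$. Now
\eqref{channel} contradicts (B). Thus the criterion applies, and by Step 3 each
component of $E$ is a point or a dendrite.

Finally let $\omega(t)=t$. Then \eqref{channel} says that
$\Area(W)\ge\kappa^2/(4C_1)$. Suppose that $E$ contains $n\ge2$ arcs issuing from
a point $v$ and otherwise disjoint. For small $\kappa$ their initial parts cut
the square $B(v,\kappa)\subset\N$ into $n$ sectors. Taking for $W$ each open
sector with $E$ removed, we get $n\kappa^2/(4C_1)\le4\kappa^2$. So all orders are
at most $\max(1,16C_1)$, and the first part of the theorem is proved.\bx

\begin{remark}
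Step 2 applies to any compact piece of the tangency set. Hence under (A) the
tangency set of every $C^{1,\omega}$ surface in every smooth contact 3-manifold,
for example in the Heisenberg group, has zero area. Steps 3 and 4 hold for
spheres in any closed tight cooriented contact 3-manifold.
\end{remark}

\section{Proof of the second part of the theorem}

We first reduce the construction of a sphere to an inequality on a compact plane
set. We then show how to replace a segment by an arc satisfying this inequality.
Four such arcs form the Jordan curve, and an infinite repetition of the
replacement gives the carpet. The plan of the first three steps comes from [Sh].
It combines an arc of Osgood's type [O], Whitney's idea of a function that varies
along an arc of critical points [Wh], the extension theorem, and the Darboux
theorem. To reach the exact threshold we adapt the widths of the gaps to
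$\omega$, and we use a centrally symmetric pattern, in which the errors of area
cancel.

\step{1. Admissible sets.}
A \emph{lift} of $p\in\R^2$ is a point $\hat p=(p,z)\in\R^3$. For lifts
$\hat p=(p,z)$ and $\hat q=(q,z')$ define the \emph{defect} $R$ and the distance
$D$ by
\[
 R(\hat p,\hat q)=z'-z-\int_{[p,q]}y\,dx,\qquad
 D(\hat p,\hat q)=\max\big(|p-q|,\ |R(\hat p,\hat q)|^{1/2}\big).
\]
The number $|R(\hat p,\hat o)+R(\hat o,\hat q)-R(\hat p,\hat q)|$ is the area of
the triangle $poq$, which is at most $|p-o|\,|o-q|$. It follows that $D$ is a
metric; it is one of the usual metrics of the Heisenberg group.

\begin{definition}
A compact set $K\subset\R^2$ is \emph{admissible} if its points have lifts
$\hat p=(p,f(p))$ such that
\begin{equation}\label{adm}
 D(\hat p,\hat q)\le C\sigma(|p-q|)\qquad(p,q\in K).
\end{equation}
\end{definition}

If $f$ is bounded, it suffices to check \eqref{adm} for small $|p-q|$. In
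particular, the union of two disjoint admissible sets is admissible. The next
lemma holds for every modulus.

\begin{lemma}\label{sphere}
If $K$ is admissible, there are a sphere $S\subset\partial G$ of class
$C^{1,\omega}$ and a $C^1$ embedding into $S$ of a disc containing $K$ that maps
$K$ into $\E$.
\end{lemma}

\begin{proof}
For $p=(x,y)$ and $q=(x',y')$ in $K$, inequality \eqref{adm} gives
\[
 |f(q)-f(p)-y(x'-x)|\le C|p-q|\,\omega(|p-q|).
\]
Also $|y-y'|\le C\omega(|p-q|)$. By Whitney's extension theorem for the modulus
$\omega$ ([Gl], [St, Chapter VI]), $f$ extends to a function of class
$C^{1,\omega}$ on $\R^2$, smooth outside $K$, with gradient $(y,0)$ on $K$. Close
up its graph over a large disc smoothly to an embedded sphere in $\R^3$. Over $K$
this sphere is tangent to the planes $dz=y\,dx$. The maps
$(x,y,z)\mapsto(cx,cy,c^2z)$ preserve these planes and shrink the sphere into any
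neighbourhood of the origin. A Darboux chart then carries it into $\partial G$.
\end{proof}

\step{2. Replacing a segment by an arc.}
In the rest of this section (A) fails, so $\int_0^s\psi\to0$ as $s\to0$. The
\emph{rhombus} of the segment $[0,\lambda]\times\{0\}$ is the set
$\{4|y|\le\min(x,\lambda-x)\}$. For other horizontal or vertical segments it is
defined by a rigid motion.

\begin{lemma}\label{arc}
There is an absolute constant $C_0\ge1$ with the following property. Let $N\ge1$
and $\lambda>0$ satisfy
\begin{equation}\label{small}
 N\int_0^{N\lambda}\psi\le\frac1{30}.
\end{equation}
Let $e$ be a horizontal or vertical segment of length $\lambda$ whose endpoints
have given lifts at $D$-distance at most $N\lambda$. Then for every
$n\in\{1,2,\dots,\infty\}$ the rhombus of $e$ contains an arc $J_n$, with the
same endpoints as $e$, such that:
\begin{itemize}
\item[\rm(i)] $J_\infty$ has positive area, and for finite $n$ the arc $J_n$ is a
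path in a square lattice of mesh $\ell=3^{-n}\lambda/30$;
\item[\rm(ii)] the given lifts extend to all points of $J_\infty$, respectively
to all lattice vertices of $J_n$, in such a way that
$D(\hat p,\hat q)\le C_0\min(N\lambda,\sigma(|p-q|))$;
\item[\rm(iii)] for finite $n$, adjacent vertices of $J_n$ satisfy
$D(\hat p,\hat q)\le C_0N\ell$.
\end{itemize}
\end{lemma}

\begin{proof}
We take $e=[0,\lambda]\times\{0\}$; the other cases are the same. Put
$b_j=3^{-j}\lambda$. Since $r(s)/s$ is nondecreasing,
$r(s)/s\le\int_s^{3s}\psi$. So \eqref{small} implies
\begin{equation}\label{conseq}
 \sum_{j\ge1}3^jr(Nb_j)\le\frac\lambda{30},\qquad\qquad
 Nt\le3\sigma(t)\quad(0\le t\le\lambda).
\end{equation}
For $n=\infty$ let $g_j=r(Nb_j)$, $j\ge1$. For finite $n$ let $g_j$,
$1\le j\le n$, be this number rounded up to a multiple of $\ell$. Put
\[
 a_j=3^{-j}\Big(\frac\lambda{30}+2\sum_{j<i\le n}3^{i-1}g_i\Big).
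\]
Then $a_{j-1}=3a_j+2g_j$, and $b_j/30\le a_j\le b_j/10$ by \eqref{conseq}. For
finite $n$ we have $a_n=\ell$, and all the $a_j$ are multiples of $\ell$.

\emph{The arc.} We construct squares, each with two opposite corners marked as
its entry and exit, and segments called bridges. The square of generation $0$ is
$[2\lambda/5,\,2\lambda/5+a_0]\times[0,a_0]$, with entry at the lower left
corner. There are four bridges of generation $0$. The first joins $(0,0)$ to the
entry. The other three lead from the exit a distance $a_0$ to the right, then
down to $e$, and then along $e$ to $(\lambda,0)$. Set $g_0=a_0$.

A square of generation $j-1<n$ contains a $3\times3$ array of squares of side
$a_j$, separated by gaps of width $g_j$. These are its squares of generation $j$.
Order them as in Peano's curve: starting at the entry, run along the first
column, back along the second, and along the third to the exit. The first square
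inherits the entry of the large square, and the last inherits its exit. Join the
exit of each square to the nearest corner of the next one, which becomes the
entry of that square. This gives eight horizontal or vertical bridges of
generation $j$, each of length $g_j$.

For finite $n$, let $J_n$ consist of all the bridges and, in each square of
generation $n$, of two sides leading from the entry to the exit. Let $J_\infty$
consist of all the bridges and of the points that lie in squares of every
generation. As in [O], this is an arc, and its area is
$\lim9^ja_j^2=(\lambda/30)^2$. All these arcs lie in the rhombus. This proves (i).

\emph{The lift.} We lift every bridge with zero defect between any two of its
points. Call the defect from the entry to the exit of a square the defect of that
square. The bridges of generation $0$ have total length $\lambda$, so the lifted
entry and exit of the first square are at $D$-distance at most $2N\lambda$.

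Inside a square, the polygonal line formed by the nine diagonals from entry to
exit and the eight bridges is symmetric about the centre of the square. Hence
$\int y\,dx$ has the same value on this line as on the diagonal of the large
square. We can therefore lift the new entries, exits and bridges consistently so
that each of the nine squares has one ninth of the defect of the large one. It
follows that the entry and exit of a square of generation $j$ are at $D$-distance
at most $2Nb_j$. For finite $n$, we lift the remaining vertex in each square of
generation $n$ with zero defect from its entry.

By the triangle inequality and summation of a geometric series, the lifted points
of a square of generation $j$ form a set of $D$-diameter at most $CNb_j$. So for
$n=\infty$ the lift extends to all of $J_\infty$. We also obtain (iii) and the
bound $C_0N\lambda$ in (ii).

\emph{The bound by $\sigma$.} Let $p\ne q$. If they lie on one bridge, then
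$D(\hat p,\hat q)=|p-q|$. If they lie in one square of generation $n<\infty$,
then $D(\hat p,\hat q)\le CN\ell=CN|p-q|$. Suppose next that $q$ is the entry or
exit of a square containing $p$, and that the smallest such square has generation
$i<n$. Then $|p-q|\ge a_{i+1}$, and again $D(\hat p,\hat q)\le CNb_i\le CN|p-q|$.
In these three cases \eqref{conseq} gives the required bound.

In the remaining case let $j$ be the first generation in which no square contains
both points. Then $p$ and $q$ lie in two different pieces (squares or bridges) of
generation $j$, and $D(\hat p,\hat q)\le CNb_j$. If these pieces are disjoint,
then $|p-q|\ge\min(a_j,g_j)$, so $\sigma(|p-q|)\ge Nb_j/90$ by \eqref{conseq} and
the choice of $g_j$. If they have a common point $o$, then $|p-o|$ and $|q-o|$
are at most $|p-q|$, and the pairs $(p,o)$ and $(q,o)$ have been treated above.
\end{proof}

\step{3. The Jordan curve.}
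Consider a graph formed by edges of a square lattice of mesh $\lambda$, with
vertices lifted so that $D\le N\lambda$ along each edge, and assume
\eqref{small}. Replace every edge by its arc $J_n$. Rhombi of disjoint edges are
at distance at least $3\lambda/4$. Rhombi of two edges with a common vertex $o$
meet only at $o$, and if $p$ lies in one and $q$ in the other, then $|p-o|$ and
$|q-o|$ are at most $\frac43|p-q|$. So the new graph is homeomorphic to the old
one, and its lifted points satisfy
\begin{equation}\label{graph}
 D(\hat p,\hat q)\le3C_0\,\sigma(|p-q|)\qquad\text{if }|p-q|<3\lambda/4 .
\end{equation}
Apply this with $n=\infty$, $N=1$ and small $\lambda$ to the boundary of
$[0,\lambda]^2$, with the four corners lifted to height $0$. The result is an
admissible Jordan curve of positive area.

\step{4. The carpet.}
Put $N_k=(8C_0)^k$. We construct lattice graphs $\Gamma_k$ of mesh $\ell_k$, with
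vertices lifted so that $D\le N_k\ell_k$ along each edge. Let $\Gamma_0$ be a
single edge with zero defect, far from the curve of Step 3.

Given $\Gamma_k$, put $\lambda_k=\ell_k/4$ and divide each edge into four equal
parts. For a union $A$ of edges, let $A^+$ be the union of the boundaries of the
squares of side $\lambda_k$ centred at the division points in $A$, including the
endpoints of the edges. This is a lattice graph of mesh $\lambda_k$. Consecutive
squares share a side, so $A^+$ is 2-connected whenever $A$ is connected.

Lift each vertex of $\Gamma_k^+$ with zero defect from the nearest vertex of
$\Gamma_k$. Along the edges of $\Gamma_k^+$ we then have
$D\le(N_k+1)\ell_k\le8N_k\lambda_k$. Replace these edges by arcs $J_{n_k}$ with a
finite $n_k$, using Lemma \ref{arc} with $N=8N_k$. The result is $\Gamma_{k+1}$.
It has mesh $\ell_{k+1}=3^{-n_k}\ell_k/120$, and by (iii) $D\le N_{k+1}\ell_{k+1}$
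along its edges.

The numbers $N_k$ were fixed in advance. We can therefore choose $\ell_0$ so
small, and then each $n_k$ so large, that \eqref{small} holds at every stage and
$N_{k+1}\ell_{k+1}\le N_k\ell_k/2$. By \eqref{conseq},
$N_k\ell_k\le2\sigma(\ell_k)$.

Call the part of $\Gamma_{k+1}$ obtained from $A^+$ the \emph{descendant} of $A$.
Its Hausdorff distance from $A$ is at most $5\ell_k/32$, and
$\ell_{k+1}\le\ell_k/360$. So the successive descendants of $A$ converge to a
compact set $X(A)$ within Hausdorff distance $\ell_k/6$ of $A$. This set is
connected if $A$ is. Moreover $X(A\cup A')=X(A)\cup X(A')$, and $X(e)$ and
$X(e')$ are disjoint for disjoint edges $e,e'$ of $\Gamma_k$. Put
$X=X(\Gamma_0)$.

\emph{The set $X$ is admissible.} For each vertex of $\Gamma_{k+1}$ there is a
vertex of $\Gamma_k$ within distance $\ell_k$ in the plane and within
$D$-distance $CN_k\ell_k$. Let $\hat X$ be the set of accumulation points, as
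$k\to\infty$, of the lifted vertices of $\Gamma_k$. It is bounded and projects
onto $X$. For each $\hat p\in\hat X$ and each $k$ there is a vertex $p_k$ of
$\Gamma_k$ with
\[
 |p-p_k|\le2\ell_k,\qquad D(\hat p,\hat p_k)\le CN_k\ell_k\le C\sigma(\ell_k).
\]
Let $\hat p,\hat q\in\hat X$ and $|p-q|\le\ell_k/10$. Then
$|p_{k+1}-q_{k+1}|\le|p-q|+4\ell_{k+1}<3\lambda_k/4$, so \eqref{graph} gives
\[
 D(\hat p,\hat q)\le C\sigma(|p-q|+4\ell_{k+1}).
\]
If $p=q$, we let $k\to\infty$ and find that $\hat p=\hat q$. If
$0<|p-q|\le\ell_0/10$, we choose $k$ with $\ell_{k+1}/10<|p-q|\le\ell_k/10$ and
obtain \eqref{adm}.

\emph{The set $X$ is a carpet.} By Whyburn's theorem [Wy], a nondegenerate
nowhere dense locally connected plane continuum without local separating points
is homeomorphic to the Sierpi\'nski carpet. The continuum $X$ is nowhere dense by
Lemma \ref{sphere}, since $\E$ is. It is locally connected, because for every $k$
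it is a finite union of continua $X(e)$ of diameter at most $2\ell_k$.

Fix $p\in X$ and $k$, and let $A$ be the union of the edges $e$ of $\Gamma_k$
with $p\in X(e)$. These edges intersect pairwise, so they have a common vertex.
The set $X(A)$ is a neighbourhood of $p$ in $X$ of diameter at most $3\ell_k$. It
suffices to show that $X(A)\setminus\{p\}$ is connected.

For $j>k$, the descendant $A_j$ of $A$ in $\Gamma_j$ is a subdivision of a
2-connected graph, and so it is 2-connected. Its edges $e$ with $p\in X(e)$ again
have a common vertex. Deleting this vertex and the edges at it leaves a connected
graph $A_j^*$. Then $X(A_j^*)$ is a continuum in $X(A)\setminus\{p\}$ that
contains every point of $X(A)$ at distance more than $3\ell_j$ from $p$. Since
$j$ is arbitrary, $X(A)\setminus\{p\}$ is connected.

Applying Lemma \ref{sphere} to the union of $X$ and the curve of Step 3, we
obtain the second part of the theorem.\bx

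\section{Proof of the third part of the theorem}

By Lemma \ref{sphere}, it is enough to find an admissible set homeomorphic to
$K$.

\step{1. Dendrites.}
Let $K$ be a dendrite. By [N, Theorem 10.27], it contains finite trees
$K_1\subset K_2\subset\cdots$ with the following properties. The tree $K_1$ is an
arc, $K_{k+1}$ is obtained by attaching an arc to $K_k$ at one endpoint, and the
first point retractions $\pi_k:K\to K_k$ converge uniformly to the identity. We
construct embeddings $h_k:K_k\to\R^2$, each extending the preceding one, which
send $K_1$ to a segment and the arc attached to $K_k$ to a segment of length at
most $2^{-k}$. Let $\lambda(p,q)$ be the length of the arc joining $p$ to $q$ in
$T_k=h_k(K_k)$. We shall arrange that
\begin{equation}\label{tree}
 \lambda(p,q)\le c_k\,\sigma(|p-q|)\quad\text{on }T_k,\qquad\sup c_k<\infty .
\end{equation}

Suppose that a segment is to be attached to $T_k$ at $v$. Choose for it a
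direction not yet used at $v$. In case (a) we can take all directions from one
finite set that is symmetric about the origin. There is $\rho\in(0,1/2)$ such
that, for all sufficiently short new segments, $T_{k+1}\cap B(v,\rho)$ is a union
of segments issuing from $v$. On this union $\lambda(p,q)\le M|p-q|$, where $M$
depends only on the directions. In case (a), $M$ is independent of $k$. In case
(b), we decrease $\rho$ so that $Mt\le\sigma(t)$ for $t\le2\rho$. In both cases
$\lambda(p,q)\le c_*\sigma(|p-q|)$ on this union, with $c_*$ independent of $k$.

If $p$ is on the new segment and $q\notin B(v,\rho)$, then the ratio
$\lambda(p,q)/\sigma(|p-q|)$ tends uniformly to its value at $(v,q)$ as the
segment shrinks. So a sufficiently short segment gives
$c_{k+1}\le\max(c_*,c_k+2^{-k})$, and \eqref{tree} follows.

The maps $h_k\circ\pi_k$ converge uniformly to a map $h$ of $K$ onto the closure
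of $\bigcup T_k$. For distinct $a,b\in K$, the numbers
$\lambda(h_k\pi_ka,h_k\pi_kb)$ are nondecreasing in $k$ and eventually positive.
By \eqref{tree}, $h$ is therefore injective. Lift $\bigcup T_k$ with zero defect
along every segment. Then
$D(\hat p,\hat q)\le\lambda(p,q)\le C\sigma(|p-q|)$, and the lift extends by
continuity to $h(K)$. This proves cases (a) and (b).

\step{2. Nonseparating sets.}
Suppose that (B) fails; then $\omega(t)/t\to\infty$ as $t\to0$. Let $K$ be as in
case (c). By [Si] we may assume that $K$ lies in the standard carpet. Its
complement is still connected, by Alexander duality. The carpet contains no
segment of irrational slope: it is invariant under multiplication by $3$ modulo
$\mathbb Z^2$, and a long segment of such a slope meets the central hole on the
torus. After a rotation we may thus assume that $K$ contains no vertical segment.
We shall embed $K$ by a map $(x,y)\mapsto(x,Y(x,y))$, where $Y$ is obtained by
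opening thin channels along paths in the complement of $K$.

Let $I_1,I_2,\dots$ be the horizontal segments with rational endpoints that miss
$K$. Fix $k$ and continue $I_k$ to a path in $\R^2\setminus K$ made of horizontal
segments, from $(x_{i-1},y_i)$ to $(x_i,y_i)$ for $1\le i\le n$, joined by
vertical ones. Here the first segment is $I_k$, and we make $x_n$ exceed the
maximum of $x$ on $K$ by at least $1$. Let $\delta\in(0,1)$ be less than the
distance from the path to $K$, and put $\eps=2^{-k}/n$.

We define functions $m_i\ge0$ on $\R$ successively. Between $x_{i-1}$ and $x_i$
let $m_i$ solve
\[
 \frac{dm}{dt}=\frac m{\omega(m)},\qquad t=|x-x_{i-1}|,\qquad m(x_{i-1})=\mu_i>0 .
\]
On both sides of this interval let $m_i$ decrease to zero with slope $\eps$ and
then remain zero. Put $\Sigma_0=0$ and $\Sigma_i=\Sigma_{i-1}+\int m_i$. The
number $\mu_1$ is free, and $\mu_{i+1}$ is defined by
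$\mu_{i+1}\omega(\mu_{i+1})=\Sigma_i$. We have
\[
 \int_{\mu_i}^{\max m_i}\frac{\omega(s)}s\,ds=|x_i-x_{i-1}|.
\]
Since (B) fails, $\max m_i\to0$ as $\mu_i\to0$. By induction on $i$, we can
therefore choose $\mu_1$ so small that
\begin{equation}\label{tiny}
 m_i\le\eps\,\omega(m_i),\qquad m_i\le\eps\delta/2,\qquad
 \Sigma_1+\dots+\Sigma_n\le2^{-k}\delta^2 .
\end{equation}
In particular, $m_i$ is $\eps$-Lipschitz, and its two linear tails have length at
most $\delta/2$. Set
\[
 A_i(x)=\int_{-\infty}^xm_i+\Sigma_{i-1}\mathbf 1_{\{x\ge x_{i-1}\}}
 -\Sigma_i\mathbf 1_{\{x\ge x_i\}} .
\]
Outside the interval between $x_{i-1}$ and $x_i$ we have $|A_i|=m_i^2/(2\eps)$.
Inside it,
\[
 |A_i(x)|=\Sigma_{i-1}+\frac{\mu_i^2}{2\eps}+\int_{\mu_i}^{m_i(x)}\omega(s)\,ds .
\]
At the endpoints $A_i$ equals its limit from the right. Since
$\Sigma_{i-1}\le\mu_i\omega(\mu_i)$, it follows from \eqref{tiny} that
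\begin{equation}\label{Ai}
 |A_i|\le2m_i\,\omega(m_i)\qquad\text{on }\R .
\end{equation}
Define
\[
 Y_k(x,y)=\sum_{i:\ y_i<y}m_i(x),\qquad f_k(x,y)=\sum_{i:\ y_i<y}A_i(x).
\]
The function $Y_k$ is bounded by $2^{-k}$, is $2^{-k}$-Lipschitz in $x$, is
nondecreasing in $y$, and is continuous at the points of $K$. For fixed $y$, the
function $f_k(\cdot,y)$ is a primitive of $Y_k(\cdot,y)$ apart from jumps of
total size at most $2^{-k}\delta^2$. For $i<n$ the jumps of $A_i$ and $A_{i+1}$
at $x_i$ cancel unless $(x_i,y)$ lies on the path. So if $(x,y)\in K$, all the
jumps occur at distance at least $\delta$ from $x$.

Now put $Y=\sum_kY_k$ and $f=\sum_kf_k$; both series converge uniformly. Then $Y$
is 1-Lipschitz in $x$, and for $(x,y)\in K$ and any $x'$,
\begin{equation}\label{hor}
 \Big|f(x',y)-f(x,y)-\int_x^{x'}Y(u,y)\,du\Big|\le|x-x'|^2 .
\end{equation}
Since $t\omega(t)$ is superadditive, \eqref{Ai} gives, for all $x,y,y'$,
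\begin{equation}\label{ver}
 |f(x,y')-f(x,y)|\le2\,\sigma\big(|Y(x,y')-Y(x,y)|\big)^2 .
\end{equation}
Any two points of $K$ on one vertical line have some $I_k$ passing strictly
between them, so $Y$ takes different values at these points. Hence
$h(x,y)=(x,Y(x,y))$ is an embedding of $K$.

Write $F(p)=(h(p),f(p))\in\R^3$. Let $p=(x,y)$ and $q=(x',y')$ be in $K$, and let
$o=(x',y)$. By \eqref{hor}, $D(F(p),F(o))\le2|x-x'|$. By \eqref{ver},
$D(F(o),F(q))\le C\sigma(|Y(q)-Y(o)|)$. Finally,
$|Y(q)-Y(o)|\le2|h(p)-h(q)|$. Therefore
\[
 D(F(p),F(q))\le C\sigma(|h(p)-h(q)|),
\]
and $h(K)$ is admissible. This proves case (c) and completes the proof of the
theorem.\bx

\end{document}
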